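\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dint}{\mathscr D}
\newcommand{\drec}{\mathscr R}
\newcommand{\cE}{\mathscr E}
\newcommand{\cU}{\mathcal U}
\newcommand{\BMO}{\mathit{BMO}}
\newcommand{\VMO}{\mathit{VMO}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Exact factorization and projections on multi--parameter BMO}
\author{Claude}
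\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le d\le\infty$. We show that for every operator $T$ on $d$--parameter dyadic BMO there are contractions $E,P$ and a scalar $\lambda$ with $PE=\Id$ and $PTE=\lambda\Id$. Hence the identity factors through $T$ or $\Id-T$ with the optimal constant $2$. At the cost of an arbitrarily small error, $E$ and $P$ can be chosen weak$^*$ continuous. The $d$--parameter spaces $H^1$, VMO and BMO are all primary. For finite $d$ we also find the order of the best constant in the localized, finite dimensional problem.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Let $\dint$ be the set of dyadic subintervals of $[0,1)$. If $I\in\dint$ has left half $I^+$ and right half $I^-$, its Haar function is $h_I=\one_{I^+}-\one_{I^-}$. Fix $1\le d\le\infty$ and equip $\Omega=[0,1)^d$ with the product Lebesgue measure. For $d<\infty$ the dyadic rectangles are the elements $R=(I_k)$ of $\drec=\dint^d$. For $d=\infty$ we adjoin to $\dint$ a symbol $*$, with $h_*=1$ and underlying set $[0,1)$, and let $\drec$ consist of the sequences $R=(I_k)$ with $I_k=*$ for all but finitely many $k$. In both cases $R$ also stands for the set $\prod_kI_k$, and
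\[
h_R(\omega)=\prod_k h_{I_k}(\omega_k),\qquad \omega\in\Omega .
\]
Let $V$ be the linear span of these functions over the real or complex field. The space $H^1(\delta^d)$ is the completion of $V$ under the norm
\[
\|f\|=\int_\Omega Sf,\qquad\text{where}\quad S\Big(\sum_R a_Rh_R\Big)=\Big(\sum_R|a_R|^2\one_R\Big)^{1/2}.
\]
Its dual is $\BMO(\delta^d)$, and the closure of $V$ in the dual is $\VMO(\delta^d)$. For $d<\infty$ the dual norm of $g=\sum g_Rh_R$ is equivalent to the Carleson norm
\begin{equation}\label{eq:carleson}
\|g\|_C=\Big(\sup_O\frac1{|O|}\sum_{R\subset O}|g_R|^2|R|\Big)^{1/2},
\end{equation}
see \cite{bernard,chang-fefferman,treil}. Here $O$ runs through the sets of positive measure; open sets give the same supremum.

Lechner and M\"uller \cite{LM} proved that for each operator $T$ on $\BMO(\delta^2)$ the identity factors through $T$ or $\Id-T$, with an unspecified universal constant. We obtain this for every number of parameters and with the best possible constant, as a consequence of a stronger statement.

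\begin{thm}[\textbf{Main Theorem}]\label{thm:main}
Let $1\le d\le\infty$ and let $T$ be a bounded linear operator on $\BMO(\delta^d)$.
\begin{enumerate}[(i)]
\item There are a scalar $\lambda$ and operators $E,P$ on $\BMO(\delta^d)$ such that
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{\BMO(\delta^d)\ar[r]^{\lambda\Id}\ar[d]_E&\BMO(\delta^d)\\
\BMO(\delta^d)\ar[r]_T&\BMO(\delta^d)\ar[u]_P}}
\qquad PE=\Id,\quad\|E\|=\|P\|=1 .
\end{equation}
In particular, the identity factors through $T$ or $\Id-T$ with constant $2$. No smaller constant works for all $T$.
\item For every $\eps>0$ there are a scalar $\lambda$ and weak$^*$ continuous contractions $E,P$ such that $PE=\Id$, the operator $PTE$ is weak$^*$ continuous, and $\|PTE-\lambda\Id\|\le\eps$.
\end{enumerate}
For $d<\infty$ both parts hold for the norm \eqref{eq:carleson} as well as for the dual norm.
\end{thm}

\noindent
Here the identity on $Y$ is said to factor through an operator $H$ with constant $K$ if $\Id_Y=BHA$ with $\|A\|\|B\|\le K$. One cannot take $\eps=0$ in (ii), see Remark~\ref{rem:eps}. A Banach space $X$ is called primary if in every decomposition $X=Y\oplus Z$ one of the summands is isomorphic to $X$.

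\begin{cor}\label{cor:primary}
For $1\le d\le\infty$ the spaces $H^1(\delta^d)$, $\VMO(\delta^d)$ and $\BMO(\delta^d)$ are primary. If $T$ is an operator on one of the first two spaces and $\eps>0$, then the identity factors through $T$ or $\Id-T$ with constant $2+\eps$.
\end{cor}

M\"uller proved that $H^1(\delta)$ and $\BMO(\delta)$ are primary \cite{mueller88} and, building on Capon \cite{capon}, that $H^1(\delta^2)$ is primary \cite{mueller94}. The theorem of \cite{LM} was extended to bi--parameter mixed norms by Lechner \cite{lechner-mixed}. For operators with large diagonal see \cite{LLM}. The reduction of an operator to an approximate scalar goes back to Enflo and Maurey \cite{maurey}. Lechner and Speckhofer \cite{LS} carried it out in one--parameter Hardy spaces. In two parameters, Lechner, Motakis, M\"uller and Schlumprecht \cite{LMMS} reduced Haar multipliers, up to a small error, to multipliers taking two values. We know of no earlier proof that one of the spaces in Corollary~\ref{cor:primary} is primary for $d\ge3$; compare the catalogue in \cite{AK}. The exact identity \eqref{eq:main} appears to be new even for $d=1$.

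The proof in \cite{LM} uses Bourgain's localization method \cite{bourgain}. It rests on factoring the identity of $H^1_n$, the span of the first $n$ levels of the Haar system, through $U$ or $\Id-U$, where $U$ acts on $H^1_N$ and $N$ is very large in terms of $n$ and $\|U\|$. In Theorem~\ref{thm:local} we show that for finite $d$ the best constant in this problem is of order
\[
\Big(\frac N{N-n}\Big)^{d/2}\qquad\text{as soon as}\quad N-n\ge C_d\log_2(2+\|U\|).
\]
Moreover, $N\ge C_d\,n/\eps$ gives the constant $2+\eps$ with no assumption on $\|U\|$. Linear bounds for $N$, depending on $\|U\|$, were known for $d=1$ \cite{speckhofer}, and for $d=2$ when $U$ has large diagonal \cite{lechner-dim}. We do not treat smaller values of $N-n$, and we leave open whether $\eps=0$ is possible in Corollary~\ref{cor:primary}.

Theorem~\ref{thm:main} does not depend on the localized result. Its proof has three steps.
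\begin{enumerate}[(i)]
\item An operator on $H^1(\delta^d)$ is compressed to an approximate scalar. For $d<\infty$, iterated limits of partial traces lead to $d!$ scalars, which we average by permuting the variables. For $d=\infty$ we use an idempotent in a compact semigroup of partial traces.
\item An operator on $\BMO(\delta^d)$ is compressed to a weak$^*$ continuous one.
\item The error is removed by a weak$^*$ limit along a nested sequence of compressions.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{s:prelims} describes the block bases from which the factorizations are built. Section~\ref{s:local} treats the finite dimensional problem and is not needed afterwards. Step (i) is carried out in Section~\ref{s:diag}. Steps (ii) and (iii), and the proof of Corollary~\ref{cor:primary}, are in Section~\ref{s:bmo}.

\section{Preliminaries}\label{s:prelims}

\subsection*{Basic notation}
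We drop $\delta^d$ from the notation, ignore null sets, and fix a free ultrafilter $\cU$ on $\mathbb N$. We put $\lev I=-\log_2|I|$ and $\dint_n=\{I:\lev I=n\}$. For $d<\infty$ the level of $R=(I_k)$ is the vector $\lev R=(\lev I_k)_k$. The duality is $\langle f,g\rangle=\int fg$, and $\BMO$ carries the dual norm unless stated otherwise.

The functions $e_R=h_R/|R|$ form a normalized $1$--unconditional basis of $H^1$ with biorthogonal functionals $h_R$. The matrix of an operator $U$ on $H^1$ is $(\langle Ue_R,h_{R'}\rangle)$, and $U$ is a \emph{multiplier} if this matrix is diagonal. By monotone convergence the basis is boundedly complete, so $\VMO^*=H^1$. The \emph{Haar support} of a function is the set of indices of its non--zero Haar coefficients.

If $f_j\in H^1$, respectively $g_j\in\BMO$, have pairwise disjoint Haar supports, then Minkowski's inequality and duality give
\begin{equation}\label{eq:2-estimates}
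\sum_j\|f_j\|^2\le\Big\|\sum_jf_j\Big\|^2,\qquad\Big\|\sum_jg_j\Big\|^2\le\sum_j\|g_j\|^2 .
\end{equation}
If $x$ and $y$ are Haar sums in disjoint sets of variables, then
\begin{equation}\label{eq:product}
S(xy)=Sx\cdot Sy,\qquad\|S(xy)\|_p=\|Sx\|_p\|Sy\|_p\quad(p=1,\infty).
\end{equation}
We call a bilinear form $\Gamma$ on $V\times V$ \emph{admissible} if
\[
|\Gamma(x,y)|\le\|Sx\|_1\|Sy\|_\infty,\qquad x,y\in V .
\]
Since $|\langle f,y\rangle|\le\int Sf\,Sy$, the form $\langle Ux,y\rangle$ is admissible for every contraction $U$ on $H^1$.

\subsection*{Block bases and projections}
For each $R\in\drec$ let $\cE_R$ be a finite collection of pairwise disjoint rectangles, with no index belonging to two of these collections. Given signs $\sigma_Q=\pm1$, put
\[
b_R=\sum_{Q\in\cE_R}\sigma_Qh_Q .
\]
We call $(b_R)$ a \emph{faithful system on} $\Omega_0\subset\Omega$ if $\kappa=|\Omega_0|>0$ and there is a measurable map $\theta:\Omega_0\to\Omega$ such that for all $R$
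\begin{enumerate}[(a)]
\item the union of $\cE_R$ is $\theta^{-1}(R)$;
\item for each $Q\in\cE_R$, the map $\theta$ carries the normalized measure on $Q$ to the normalized measure on $R$.
\end{enumerate}
This is an exact form of the compatibility conditions of Jones \cite{jones} and of the local product condition in \cite{capon,mueller94}. Taking a rectangle with underlying set $\Omega$, we see that $|\theta^{-1}(O)|=\kappa|O|$ for all measurable $O$. Define
\[
Ah_R=\kappa^{-1}b_R,\qquad Bf=\sum_R\langle f,b_R\rangle e_R .
\]

\begin{lem}\label{lem:faithful}
The maps $A,B$ extend to contractions on $H^1$ with $BA=\Id$. The adjoints $E=B^*$ and $P=A^*$ leave $\VMO$ invariant, and for $d<\infty$ they are also contractions for $\|\cdot\|_C$. If finitely many faithful systems live on disjoint sets, then their operators satisfy $P_iE_j=0$ for $i\ne j$ and
\begin{equation}\label{eq:sum}
\sum_i\|B_if\|\le\|f\|,\qquad\Big\|\sum_iE_ig_i\Big\|\le\max_i\|g_i\|,
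\end{equation}
the latter in either norm.
\end{lem}

\begin{proof}
We have $\langle b_R,b_R\rangle=\kappa|R|$ and $S(Af)=\kappa^{-1}\one_{\Omega_0}\,(Sf)\circ\theta$. So $A$ is an isometry and $BA=\Id$. For $u\in L^1(\Omega)$ let $\Theta u$ be the density of the image of the measure $u\one_{\Omega_0}\,d\omega$ under $\theta$. The operator $\Theta$ is positive, and (b) says that $\Theta\one_Q=|Q||R|^{-1}\one_R$ for $Q\in\cE_R$. Given $f=\sum a_Qh_Q\in V$, put $u_R=\sum_{Q\in\cE_R}\sigma_Qa_Q\one_Q$. Then
\[
S(Bf)=\Big(\sum_R|\Theta u_R|^2\Big)^{1/2}\le\Theta\Big(\Big(\sum_R|u_R|^2\Big)^{1/2}\Big)\le\Theta(Sf).
\]
Thus $\|Bf\|\le\int_{\Omega_0}Sf$, which also gives \eqref{eq:sum} for $H^1$ and for the dual norm. The adjoints are given by $Eh_R=b_R$ and $(Pg)_R=\langle b_R,g\rangle/(\kappa|R|)$. Hence they map $V$ into $V$, and $P_iE_j=0$ for $i\neq j$.

Now let $d<\infty$ and $\|g\|_C\le1$. By the Cauchy--Schwarz inequality,
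\[
\sum_{R\subset O}|(Pg)_R|^2|R|\le\kappa^{-1}\sum_{Q\subset\theta^{-1}(O)}|g_Q|^2|Q|\le|O| .
\]
Next put $\rho_R=|R|^{-1}\sum_{Q\in\cE_R,\,Q\subset O}|Q|$. Since $\Theta\one_O\ge\rho_R$ on $R$,
\[
\sum_{Q\subset O}|(Eg)_Q|^2|Q|=\sum_R\rho_R|g_R|^2|R|
\le\int_0^\infty\sum_{R\subset\{\Theta\one_O>s\}}|g_R|^2|R|\,ds\le\int\Theta\one_O=|O\cap\Omega_0| .
\]
This shows that $E$ is contractive. Summing over disjoint sets $\Omega_0$ gives \eqref{eq:sum} for $\|\cdot\|_C$.
\end{proof}

A \emph{faithful pair} is a pair $(A,B)=(A_1\cdots A_r,\,B_r\cdots B_1)$ in which each $(A_i,B_i)$ comes from a faithful system.

\subsection*{The Gamlen--Gaudet construction}
The basic example in one variable is from \cite{GG}. Start with a dyadic interval $G_{[0,1)}$, the root. Once the set $G_I$ is known, choose signs and an integer $n_I$, and put
\begin{equation}\label{eq:GG}
b_I=\sum_{K\in\dint_{n_I},\,K\subset G_I}\sigma_Kh_K,\qquad G_{I^\pm}=\{b_I=\pm1\}.
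\end{equation}
We require $n_{[0,1)}\ge\lev G_{[0,1)}$ and $n_{I^\pm}>n_I$. The relations $\theta^{-1}(I)=G_I$ define a map $\theta$ almost everywhere on the root. If $K$ occurs in $b_I$ and $J\subset I$, then $|K\cap G_J|=|K||J|/|I|$. So $(b_I)$ is faithful.

Taking products of the maps $\theta$, we see that a tensor product of such systems is faithful. (For $d=\infty$ we take all roots equal to $[0,1)$ and $b_*=1$.) Faithfulness is preserved by permuting the variables, and by adding finitely many systems which live on disjoint sets. Finally, each slab $\{\omega_1\in K\}$, $K\in\dint$, carries a faithful system. For $d<\infty$ we use a tensor product, and for $d=\infty$ we take $b_R=h_K(\omega_1)h_R(\omega_2,\omega_3,\dots)$.

\subsection*{Rademacher type functions and random signs}
Random signs are used as in \cite{LLM,lechner-dim}.

\begin{lem}\label{lem:signs}
Let $\Gamma$ be an admissible form.
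\begin{enumerate}[(i)]
\item Let $z_n\in V$ have pairwise disjoint Haar supports and $\sup_n\|Sz_n\|_\infty<\infty$. Then $\Gamma(z_n,x)\to0$ and $\Gamma(x,z_n)\to0$ for all $x\in V$, and $z_n\to0$ weakly in $L^1$.
\item Let each of $\cE,\cE'$ be a finite collection of pairwise disjoint rectangles, and let $\sigma_Q$ be independent random signs. Then
\[
\mathbb E\Big|\sum_{Q\in\cE,\,Q'\in\cE',\,Q\ne Q'}\sigma_Q\sigma_{Q'}\Gamma(h_Q,h_{Q'})\Big|^2\le2\sum_{Q\in\cE}|Q|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a finite sum $z=\sum c_nz_n$, both $\|z\|_{L^1}$ and $\|Sz\|_1$ are at most $\|Sz\|_\infty\le C(\sum|c_n|^2)^{1/2}$. So each of the functionals in question is square summable along $(z_n)$.

(ii) The products $\sigma_Q\sigma_{Q'}$ are orthonormal for distinct unordered pairs, and each unordered pair occurs at most twice. Testing against $\sum_{Q'\in\cE'}c_{Q'}h_{Q'}$ with $|c_{Q'}|=1$ gives $\sum_{Q'\in\cE'}|\Gamma(h_Q,h_{Q'})|\le|Q|$, and the claim follows.
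\end{proof}

\section{Localized factorization}\label{s:local}

In this section $d<\infty$. Let $\drec_n$ be the set of rectangles all of whose sides have level less than $n$, and let $H^1_n\subset H^1$ be the span of their Haar functions. (In \cite{LM} one more level is included.) Thus $\dim H^1_n=(2^n-1)^d$. For an operator $U$ on $H^1_N$, let $\gamma_n(U)$ be the infimum of $\|A\|\|B\|$ over all commutative diagrams
\[
\vcenter{\xymatrix{H^1_n\ar[r]^{\Id}\ar[d]_A&H^1_n\\ H^1_N\ar[r]_H&H^1_N\ar[u]_B}}
\qquad H\in\{U,\Id-U\}.
\]

\begin{thm}\label{thm:local}
There are $c,C>0$, depending only on $d$, such that the following holds for all $N>n\ge1$.
\begin{enumerate}[(i)]
\item If $N-n\ge C\min\{n,\log_2(2+\|U\|)\}$, then $\gamma_n(U)\le C\big(\frac N{N-n}\big)^{d/2}$.
\item There is a norm one projection $U$ on $H^1_N$ with $\gamma_n(U)\ge c\big(\frac N{N-n}\big)^{d/2}$.
\item If $0<\eps\le1$ and $N\ge Cn/\eps$, then $\gamma_n(U)\le2+\eps$ for every $U$.
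\end{enumerate}
\end{thm}

By duality the same is true for the finite dimensional BMO spaces. Part (ii) shows that a bounded constant is impossible when $\dim H^1_n$ is proportional to $\dim H^1_N$, in contrast with restricted invertibility in $\ell^p_n$ \cite{BT}. The upper bounds come from the next two results.

\subsection*{Factoring $\ell^1$--sums of small blocks}

\begin{pro}\label{pro:blocks}
There is $C_0=C_0(d)\ge1$ with the following property. Let $m,n\ge1$, $M\ge2$, $0<\eps\le1$ and $N\ge n+C_0(m/\eps+\log_2M)$. If $U$ acts on $H^1_N$ and $\|U\|+1\le M$, then the identity on $\ell^1_L(H^1_m)$, where $L=2^{dn}$, factors through $U$ or $\Id-U$ with constant $2+\eps$.
\end{pro}

\begin{proof}
Put $\eta=\eps/28$ and
\[
a=\lceil4m+2\log_2(2M/\eta)\rceil,\qquad q=\lceil dm/\eta\rceil,\qquad r=\lceil m+\log_2(32M/\eta)\rceil .
\]
We choose $C_0$ so that $N\ge n+r+a+q+m$.

\smallskip\noindent\textbf{Step 1: one block.}
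Let $N'\ge a+q+m$ and let $U$ act on $H^1_{N'}$ with $\|U\|+1\le M$. We show that the identity on $H^1_m$ factors through $U$ or $\Id-U$ with constant $(\frac12-3\eta)^{-1}$.

For $H\in\{U,\Id-U\}$ put
\[
\varphi_H(Q)=\min\{1,|\langle He_Q,h_Q\rangle|\},\qquad\bar\varphi_H(l)=\sum_{\lev Q=l}|Q|\varphi_H(Q)\in[0,1].
\]
Since $\varphi_U+\varphi_{\Id-U}\ge1$, we can fix $H$ such that the mean of $\bar\varphi_H$ over the box $\Sigma=\{a,\dots,a+q-1\}^d$ is at least $\frac12$. For $R\in\drec_m$, its mean over $\Sigma+\lev R$ is then at least $\frac12-dm/q\ge\frac12-\eta$. Composing $H$ with a contractive multiplier, we get an operator $G$ with $\|G\|\le M$ and diagonal entries $\varphi_H(Q)$.

We construct a random faithful system on $\Omega$, independently on each dyadic cube $Z$ of side $2^{-a}$. Choose $l(Z)\in\Sigma$ uniformly. For $\omega\in Z$, obtain $\theta(\omega)_k$ by deleting the first $l(Z)_k$ binary digits of $\omega_k$ and adding to the next $m$ digits, modulo $2$, independent fair bits attached to $Z$ and $k$. Let $\cE_R$ consist, for every $Z$, of the rectangles $Q\subset Z\cap\theta^{-1}(R)$ of level $l(Z)+\lev R$. Conditions (a) and (b) hold, and $\cE_R\subset\drec_{N'}$ for $R\in\drec_m$.

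Let $R\in\drec_m$. Given $l(Z)$, each $Q\subset Z$ of level $l(Z)+\lev R$ belongs to $\cE_R$ with probability $|R|$. Therefore
\[
\mu_R=|R|^{-1}\sum_{Q\in\cE_R}|Q|\varphi_H(Q)
\]
has expectation at least $\frac12-\eta$. It is a sum of $2^{da}$ independent variables with values in $[0,2^{-da}]$, so its variance is at most $2^{-da}$. As $2^{dm}2^{-da}<\eta^2$, Chebyshev's inequality gives a realization with $\mu_R\ge\frac12-2\eta$ for all $R\in\drec_m$. We fix it.

Now choose the signs $\sigma_Q$ at random, and compress $BGA$ to $H^1_m$. The matrix of this compression is $|R|^{-1}\langle Gb_R,b_{R'}\rangle$. We have $|Q|\le2^{-da}|R|$ for $Q\in\cE_R$. So by Lemma~\ref{lem:signs}(ii), each entry differs from the corresponding entry of $\operatorname{diag}(\mu_R)$ by a variable with second moment at most $2M^22^{-da}$. For some choice of signs, the moduli of these differences sum to at most $2^{2dm}\cdot2M2^{-da/2}\le\eta$. Then the compression has an inverse of norm at most $(\frac12-3\eta)^{-1}$.

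\smallskip\noindent\textbf{Step 2: many blocks.}
We use the selection argument for $\ell^1$ from \cite{BT} in block form. The Haar functions of $H^1_N$ supported in dyadic cubes of side $2^{-n-r}$ span a contractively complemented $\ell^1$--sum of $2^{d(n+r)}$ isometric copies of $H^1_{N-n-r}$. Apply Step 1 to each diagonal block of $U$. The same alternative $H$ occurs for $L'=2^{d(n+r)-1}$ of the blocks. Taking direct sums of the factors, we obtain an operator $W=BHA$ on $\ell^1_{L'}(H^1_m)$ with $\|A\|\|B\|\le(\frac12-3\eta)^{-1}\le4$, whose blocks satisfy
\[
W_{jj}=\Id,\qquad\sum_i\|W_{ij}\|\le\sum_{R\in\drec_m}\sum_i\|W_{ij}e_R\|\le4M2^{dm}.
\]
If $J$ is a random set of $2L$ indices, the choice of $r$ gives
\[
\mathbb E\sum_{i,j\in J,\,i\ne j}\|W_{ij}\|\le(2L/L')^2\,L'\cdot4M2^{dm}\le\eta L .
\]
Hence some $J$ contains $L$ indices $j$ with $\sum_{i\in J\setminus\{j\}}\|W_{ij}\|\le\eta$. The compression of $W$ to these blocks is within $\eta$ of the identity. Inverting it yields the constant $(\frac12-3\eta)^{-1}(1-\eta)^{-1}\le2+28\eta$.
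\end{proof}

\subsection*{Removing the bound on the norm}
The next lemma is an instance of the maximal volume principle \cite{GT}. See \cite{ullrich} for a closely related use of determinants.

\begin{lem}\label{lem:volume}
Let $D=\dim H^1_n$ and let $U$ act on $H^1_N$. Either the identity on $H^1_n$ factors through $U$ with constant $1$, or $U=U'+F$ with $\|U'\|\le D^3$ and $\rank F<D$.
\end{lem}

\begin{proof}
Let $v_0=1$, and let $v_k$ be the maximum of $|\det(\langle Ux_i,y_j\rangle)_{i,j\le k}|$ over $x_i$ and $y_j$ in the unit balls of $H^1_N$ and its dual. Let $k$ be the least integer with $v_{k+1}\le D^3v_k$. Then $v_0,\dots,v_k>0$.

Suppose $k<D$. Take maximizers for $v_k$ and let $(c_{ji})$ be the inverse of their matrix. Put $Fx=\sum_{i,j}\langle Ux,y_j\rangle c_{ji}Ux_i$. Adjoining unit vectors $x,y$ to the maximizers multiplies the determinant by the Schur complement $\langle(U-F)x,y\rangle$. Hence $\|U-F\|\le v_{k+1}/v_k\le D^3$.

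Suppose $k\ge D$. Take maximizers for $v_D$. By Cramer's rule, the inverse of their matrix has entries $|c_{ji}|\le v_{D-1}/v_D\le D^{-3}$. Enumerate the normalized basis of $H^1_n$ as $e_1,\dots,e_D$, and put $Ae_i=x_i$ and $Bz=\sum_{i,j}\langle z,y_j\rangle c_{ji}e_i$. Then $BUA=\Id$, $\|A\|\le D$ and $\|B\|\le1/D$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:local}}
(iii) We may assume $U=U'+F$ as in Lemma~\ref{lem:volume}. Apply Proposition~\ref{pro:blocks} to $U'$, with $(n,2n,D^3+1)$ in place of $(m,n,M)$. This is allowed if $N\ge Cn/\eps$ and $C$ is large. We obtain $BH'A=\Id$ on $\ell^1_L(H^1_n)$, where $L>D^2$, $H'\in\{U',\Id-U'\}$ and $\|A\|\|B\|\le2+\eps$.

The requirement that $FA(c_1f,\dots,c_Lf)=0$ for all $f\in H^1_n$ imposes fewer than $D^2$ linear conditions on $(c_i)$. So it has a solution with $\sum|c_i|=1$. The isometry $f\mapsto(c_if)_i$ has the contractive left inverse $(f_i)\mapsto\sum s_if_i$, where $|s_i|=1$ and $s_ic_i=|c_i|$. After composing with these two maps we may replace $U'$ by $U$.

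\smallskip
(i) Put $g=N-n$ and $M=2+\|U\|$. If $g\ge Cn$, then (iii) gives $\gamma_n(U)\le3$. Otherwise $g\ge C\log_2M$, and we take $C\ge2C_0$. Proposition~\ref{pro:blocks} then applies with $\eps=1$ and $m=\lfloor g/(2C_0)\rfloor\ge g/(4C_0)$.

Split the levels $0,\dots,n-1$ into $k=\lceil n/m\rceil\le4C_0N/g$ consecutive groups of at most $m$ levels. This splits $\drec_n$ into $k^d$ classes. By \eqref{eq:2-estimates}, $H^1_n$ is $k^{d/2}$--isomorphic to the $\ell^1$--sum of the spans of the classes. The largest rectangles in a class are pairwise disjoint, so the span of the class is an $\ell^1$--sum, indexed by these rectangles, of isometric copies of a coordinate subspace of $H^1_m$. In total there are at most $\dim H^1_n\le2^{dn}=L$ summands. Thus the identity on $H^1_n$ factors through that of $\ell^1_L(H^1_m)$ with constant $k^{d/2}$, and $\gamma_n(U)\le3k^{d/2}$.

\smallskip
(ii) Put $g=N-n$ and $\nu=d(g+2)\le3dg$. Let $U$ be the coordinate projection onto the rectangles of $\drec_N$ all of whose sides have level at least $N-\nu$. Since
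\[
\rank(\Id-U)\le d\,2^{dN-\nu}<2^{d(n-1)}\le\dim H^1_n,
\]
the identity on $H^1_n$ does not factor through $\Id-U$. Suppose it factors through $U$ with constant $K$. Then $K\ge1$.

The range of $U$ involves at most $\nu^d$ levels, and each level spans an isometric copy of a finite dimensional $\ell^1$ space. By \eqref{eq:2-estimates} the range is $\nu^{d/2}$--isomorphic to such a space. On the other hand, the $k=n^d$ functions $r_l=\sum_{\lev R=l}h_R$ in $H^1_n$ satisfy $S(\sum c_lr_l)=(\sum|c_l|^2)^{1/2}$. So they span $\ell^2_k$ isometrically, and the orthogonal projection onto their span is contractive on $H^1_n$. We obtain $\alpha:\ell^2_k\to\ell^1$ and $\beta:\ell^1\to\ell^2_k$ with $\beta\alpha=\Id$ and $\|\alpha\|\|\beta\|\le K\nu^{d/2}$. Let $\alpha_j$ be the rows of $\alpha$ and $\sigma$ a random sign vector. By Khintchine's inequality,
\[
k=\operatorname{tr}(\alpha\beta)\le\|\beta\|\sum_j\|\alpha_j\|_2\le\sqrt3\,\|\beta\|\,\mathbb E\|\alpha\sigma\|_1\le\sqrt{3k}\,\|\alpha\|\|\beta\| .
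\]
Hence $K\ge3^{-1/2}(n/(3dg))^{d/2}$. Since $K\ge1$ and $N/g\le2\max\{1,n/g\}$, (ii) follows.\qed

\section{Almost-diagonalization}\label{s:diag}

\begin{thm}\label{thm:scalar}
Let $1\le d\le\infty$, let $U$ be an operator on $H^1(\delta^d)$, and let $\eps>0$. Then there are a scalar $\lambda$ and a faithful pair $(A,B)$ with $\|BUA-\lambda\Id\|\le\eps$.
\end{thm}

Throughout the proof we assume $\|U\|\le1$ and fix $\eta>0$, small in terms of $\eps$ and $d$.

\subsection{Finitely many parameters}
Let $d<\infty$. For a multiplier in two parameters, the scalars $\lambda_\pi$ defined below are the two iterated limits used in \cite{LMMS}.

\subsubsection*{Iterated partial traces}
We use two kinds of arguments. A \emph{pair} $(x,y)$ consists of two finite Haar sums in one variable and has size $\|Sx\|_1\|Sy\|_\infty$. A \emph{weight} $w$ is a dyadic step function on $[0,1)$ and has size $\|w\|_{L^1}$.

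For each list $\pi$ of distinct coordinates we define a function $F_\pi$ of $d$ arguments. It takes weights in the coordinates listed in $\pi$ and pairs in the others. For the empty list put
\[
F_\emptyset\big((x_1,y_1),\dots,(x_d,y_d)\big)=\langle U(x_1\otimes\dots\otimes x_d),\,y_1\otimes\dots\otimes y_d\rangle .
\]
For $k\notin\pi$, displaying only the $k$-th argument, put
\begin{equation}\label{eq:trace}
F_{(\pi,k)}(\dots,w,\dots)=\lim_{n\to\cU}\sum_{K\in\dint_n}\Big(\int_Kw\Big)F_\pi\big(\dots,(h_K/|K|,h_K),\dots\big).
\end{equation}
By \eqref{eq:product} and induction, $F_\pi$ is bilinear in each pair, linear in each weight, and bounded by the product of the sizes of its arguments. If $\pi$ lists all $d$ coordinates, we put $\lambda_\pi=F_\pi(1,\dots,1)$.

\subsubsection*{Inductive construction}
Fix a bijection $\tau:\{1,\dots,d\}\times\dint\to\{1,2,\dots\}$ such that $\lev I<\lev J$ implies $\tau(k,I)<\tau(l,J)$ for all $k,l$. We construct $d$ systems $(b^k_I)_I$ of the form \eqref{eq:GG}, with root $[0,1)$ and supports $G^k_I$. The function $b^k_I$ is chosen at stage $\tau(k,I)$. The \emph{marked} arguments in coordinate $k$ are
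\[
p^k(I,J)=(b^k_I/|I|,\,b^k_J),\qquad w^k(I)=\one_{G^k_I}/|I| .
\]
They all have size $1$. The \emph{date} of a marked argument is the stage at which it becomes known. Thus $p^k(I,J)$ has date $\max\{\tau(k,I),\tau(k,J)\}$, the weights $w^k(I^\pm)$ have date $\tau(k,I)$, and $w^k([0,1))=1$ has date $0$.

At stage $t=\tau(k,I)$ we choose $b^k_I$ so that the following inequalities hold for every list $\pi$ and all marked arguments of date less than $t$ in the coordinates other than $k$. If $k\notin\pi$ we require, for all $J$ with $\tau(k,J)<t$,
\begin{align}
|F_\pi(\dots,p^k(I,J),\dots)|+|F_\pi(\dots,p^k(J,I),\dots)|&\le\eta2^{-t},\label{eq:rule1}\\
|F_\pi(\dots,p^k(I,I),\dots)-F_{(\pi,k)}(\dots,w^k(I),\dots)|&\le\eta2^{-t}.\label{eq:rule2}
\end{align}
If $k\in\pi$ we require
\begin{equation}\label{eq:rule3}
|F_\pi(\dots,w^k(I^\pm),\dots)-F_\pi(\dots,w^k(I),\dots)|\le\eta2^{-t}.
\end{equation}

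These are finitely many conditions on the level $n$ and the signs in \eqref{eq:GG}. Note that $w^k(I^\pm)-w^k(I)=\pm b^k_I/|I|$. Lemma~\ref{lem:signs}(i) applies to any selection of signs for each $n$, so \eqref{eq:rule1} and \eqref{eq:rule3} hold for all signs once $n$ is large. For \eqref{eq:rule2} consider the admissible one--variable form $\Gamma(x,y)=F_\pi(\dots,(x,y),\dots)$. By Lemma~\ref{lem:signs}(ii), for random signs $\Gamma(b^k_I/|I|,b^k_I)$ differs from
\[
|I|^{-1}\sum_{K\in\dint_n,\,K\subset G^k_I}\Gamma(h_K,h_K)
\]
by a variable with second moment at most $2^{1-n}/|I|$. By \eqref{eq:trace}, the displayed sum tends along $\cU$ to $F_{(\pi,k)}(\dots,w^k(I),\dots)$. Hence a suitable large $n$ and suitable signs satisfy all the conditions at once.

\subsubsection*{The matrix of the compression}
Let $A_1,B_1$ be the operators of the tensor product of these $d$ systems. For $R=(I_k)$ and $R'=(J_k)$, the matrix entry of $B_1UA_1$ is
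\[
u(R,R')=F_\emptyset\big(p^1(I_1,J_1),\dots,p^d(I_d,J_d)\big).
\]
We simplify this expression step by step. If the latest date $t$ among the current arguments is positive, it occurs in exactly one coordinate, and one of \eqref{eq:rule1}--\eqref{eq:rule3} applies there. With an error of at most $\eta2^{-t}$, it replaces the expression by $0$, or by an expression whose arguments are marked and have dates less than $t$.

If $R=R'$, the process ends at $\lambda_{\pi(R)}$, where $\pi(R)$ lists the coordinates $k$ by decreasing $\tau(k,I_k)$. So
\begin{equation}\label{eq:diag}
|u(R,R)-\lambda_{\pi(R)}|\le\eta .
\end{equation}
If $R\ne R'$, we call $\{(k,I_k,J_k):I_k\ne J_k\}$ the \emph{pattern} of $(R,R')$. Its date $s$ is the latest date of the corresponding pairs $p^k(I_k,J_k)$. The process ends at $0$ when it reaches $s$. So
\begin{equation}\label{eq:offdiag}
|u(R,R')|\le\eta2^{1-s}.
\end{equation}

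The entries with one fixed pattern form the matrix of a composition of two operators. The first is a multiplier, supported on the rectangles with the prescribed sides $I_k$, of norm at most $\eta2^{1-s}$ by \eqref{eq:offdiag}. The second replaces the prescribed factors $h_{I_k}/|I_k|$ by $h_{J_k}/|J_k|$, and is an isometry by \eqref{eq:product}. There are at most $(s^2+1)^d$ patterns of date $s$. Let $\Lambda$ be the multiplier with entries $\lambda_{\pi(R)}$. Together with \eqref{eq:diag} we get, for small $\eta$,
\begin{equation}\label{eq:multiplier}
\|B_1UA_1-\Lambda\|\le\eta+\eta\sum_{s\ge1}(s^2+1)^d2^{1-s}\le\eps .
\end{equation}

\subsubsection*{Averaging over permutations}
Choose disjoint dyadic cubes $Z_\rho$ of a common side length $2^{-m}$, one for each permutation $\rho$ of $\{1,\dots,d\}$. Let $(b^{\rho,k}_I)_I$ be a system \eqref{eq:GG} whose root is the $\rho(k)$-th side of $Z_\rho$ and whose levels are $n_I=m+d\lev I+k$. Then
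\[
b_R(\omega)=\sum_\rho\prod_{k=1}^db^{\rho,k}_{I_k}(\omega_{\rho(k)}),\qquad R=(I_k),
\]
is a faithful system. Let $A_2,B_2$ be its operators.

Fix $R$. The numbers $d\lev I_k+k$ are distinct; let $k_1,\dots,k_d$ list the coordinates so that they decrease. Every $Q\in\cE_R$ inside $Z_\rho$ then has $\pi(Q)=(\rho(k_1),\dots,\rho(k_d))$. As $\rho$ varies, each list of all the coordinates occurs exactly once. Therefore
\[
B_2\Lambda A_2e_R=\Big(\sum_{Q\in\cE_R}\frac{|Q|}{\kappa|R|}\lambda_{\pi(Q)}\Big)e_R=\lambda e_R,\qquad\text{where}\quad\lambda=\frac1{d!}\sum_\pi\lambda_\pi .
\]
By \eqref{eq:multiplier}, the pair $(A_1A_2,B_2B_1)$ proves Theorem~\ref{thm:scalar} for $d<\infty$.\qed

\subsection{Infinitely many parameters}
Let $d=\infty$. The argument is modelled on the Galvin--Glazer proof of Hindman's theorem. It uses the Ellis--Numakura lemma \cite[Theorem~2.5]{HS}: a non--empty compact Hausdorff semigroup in which all maps $\Phi\mapsto\Phi\Psi$ are continuous contains an idempotent.

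\subsubsection*{A semigroup of partial traces}
Let $V_m\subset V$ consist of the functions of the first $m$ variables. A \emph{splitting beyond $m$} is a pair $(b^+,b^-)$ with two properties. First, each $b^\pm$ is a finite sum $\sum\pm h_Q$ over pairwise disjoint rectangles whose first $m$ entries are $*$. Second, the supports of $b^+$ and $b^-$ partition $\Omega$ into two sets of measure $\frac12$.

The set $\mathfrak B$ of admissible forms is compact in the topology of pointwise convergence. A \emph{test} $(\mathfrak F,m,W,\zeta)$ consists of an integer $m\ge0$, finite sets $\mathfrak F\subset\mathfrak B$ and $W\subset V_m$, and a number $\zeta>0$. Let $\mathcal K$ be the set of maps $\Phi:\mathfrak B\to\mathfrak B$ such that for every test there is a splitting beyond $m$ with
\begin{gather}
|\Gamma(xb^\pm,y)|,\quad|\Gamma(x,yb^\pm)|,\quad|\Gamma(xb^\pm,yb^\mp)|\le\zeta,\label{eq:test1}\\
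|2\Gamma(xb^\pm,yb^\pm)-(\Phi\Gamma)(x,y)|\le\zeta\label{eq:test2}
\end{gather}
for all $\Gamma\in\mathfrak F$ and $x,y\in W$.

\begin{lem}\label{lem:idempotent}
There is $\Phi\in\mathcal K$ with $\Phi\circ\Phi=\Phi$.
\end{lem}

\begin{proof}
The set $\mathcal K$ is closed in the compact space $\mathfrak B^{\mathfrak B}$, where $\Phi\mapsto\Phi\circ\Psi$ is continuous for each $\Psi$. It remains to show that $\mathcal K$ is non--empty and closed under composition.

Given a test, we first find a splitting beyond $m$ which satisfies \eqref{eq:test1} and
\begin{equation}\label{eq:balance}
|\Gamma(xb^+,yb^+)-\Gamma(xb^-,yb^-)|\le\zeta .
\end{equation}
Enumerate $\dint_n$ as $K_1,\dots,K_{2^n}$ and put $z_j=h_{K_j}(\omega_{m+1})h_{[0,1)}(\omega_{l_j})$. By Lemma~\ref{lem:signs}(i) we can choose $m+1<l_1<l_2<\dots$ successively so that all the numbers $\Gamma(xz_j,y)$, $\Gamma(x,yz_j)$ and $\Gamma(xz_i,yz_j)$, $i\ne j$, have modulus at most $\zeta4^{-n}/2$. From each pair $z_{2j-1},z_{2j}$, independently and at random, assign one summand to $b^+$ and the other to $b^-$. Then \eqref{eq:test1} holds. Up to an error $\zeta/2$, the difference in \eqref{eq:balance} equals
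\[
\sum_j\pm\big(\Gamma(xz_{2j-1},yz_{2j-1})-\Gamma(xz_{2j},yz_{2j})\big).
\]
This sum has second moment at most $2^{1-n}\|Sx\|_1^2\|Sy\|_\infty^2$. So if $n$ was chosen large, some assignment gives \eqref{eq:balance} for all $\Gamma,x,y$ in the test.

Put $c=b^++b^-$. Then $Sc=1$, and $|2\Gamma(xb^\pm,yb^\pm)-\Gamma(xc,yc)|\le3\zeta$. The tests are directed by increasing $\mathfrak F,m,W$ and decreasing $\zeta$. Define $(\Phi\Gamma)(x,y)$ as the limit of $\Gamma(xc,yc)$ along an ultrafilter containing all tails of this directed set. By \eqref{eq:product} the form $\Phi\Gamma$ is admissible, and $\Phi\in\mathcal K$.

Now let $\Phi,\Psi\in\mathcal K$ and fix a test $(\mathfrak F,m,W,\zeta)$. Choose a splitting $(b^+,b^-)$ for $\Phi$ and the test $(\Psi(\mathfrak F),m,W,\zeta/7)$. Take $m'>m$ with $b^\pm\in V_{m'}$, and put $W'=W\cup Wb^+\cup Wb^-$. Choose a splitting for $\Psi$ and the test $(\mathfrak F,m',W',\zeta/7)$, and let $c$ be the sum of its two functions. For $\Gamma\in\mathfrak F$ and $x',y'\in W'$ we have
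\[
|\Gamma(x'c,y')|,\ |\Gamma(x',y'c)|\le2\zeta/7,\qquad|\Gamma(x'c,y'c)-(\Psi\Gamma)(x',y')|\le3\zeta/7 .
\]
Hence the splitting $(b^+c,b^-c)$ satisfies \eqref{eq:test1} and \eqref{eq:test2} for $\Phi\circ\Psi$.
\end{proof}

\subsubsection*{Inductive construction}
Let $\Phi$ be as in Lemma~\ref{lem:idempotent}. Put $\Gamma_0(x,y)=\langle Ux,y\rangle$, $\Gamma_1=\Phi\Gamma_0$ and $\lambda=\Gamma_1(1,1)$. Then $\Phi\Gamma_0=\Phi\Gamma_1=\Gamma_1$.

A \emph{word} is a sequence $\alpha=(\alpha_j)_{j\ge1}$ in $\{0,+,-\}$ with a finite number $|\alpha|$ of non--zero letters. We choose splittings $(b^+_j,b^-_j)$, $j\ge1$, in consecutive disjoint blocks of variables, and write $b_j^0=1$ and $b_\alpha=\prod_jb_j^{\alpha_j}$. At stage $j$ we apply the definition of $\mathcal K$ with $\mathfrak F=\{\Gamma_0,\Gamma_1\}$ and $\zeta=\eta20^{-j}$. The set $W$ consists of the $b_\alpha$ with $\alpha$ supported in $\{1,\dots,j-1\}$, and $m$ is so large that $W\subset V_m$.

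The functions $b_\alpha$ have pairwise disjoint Haar supports, and $\|b_\alpha\|_{H^1}=\langle b_\alpha,b_\alpha\rangle=2^{-|\alpha|}$. Put $u_i(\alpha,\beta)=2^{|\alpha|}\Gamma_i(b_\alpha,b_\beta)$ for $i=0,1$. Let $j$ be the last position at which $\alpha$ or $\beta$ is non--zero, and let $\alpha',\beta'$ arise by setting the $j$-th letters to zero. By \eqref{eq:test1} and \eqref{eq:test2}, for $i=0,1$,
\begin{align*}
|u_i(\alpha,\beta)|&\le\eta10^{-j}&&\text{if }\alpha_j\ne\beta_j,\\
|u_i(\alpha,\beta)-u_1(\alpha',\beta')|&\le\eta10^{-j}&&\text{if }\alpha_j=\beta_j .
\end{align*}
Iteration gives $|u_0(\alpha,\alpha)-\lambda|\le\eta$ for $\alpha\ne0$. For $\alpha\neq\beta$ it gives $|u_0(\alpha,\beta)|\le\eta\sum_{j\ge s}10^{-j}$, where $s$ is the last position at which $\alpha$ and $\beta$ differ.

Let $Y\subset H^1$ be the closed span of the normalized $1$--unconditional sequence $(2^{|\alpha|}b_\alpha)_{\alpha\ne0}$. Consider the matrix $u_0(\alpha,\beta)-\lambda\delta_{\alpha\beta}$ with respect to this basis. Group its off--diagonal entries according to $s$ and the first $s$ letters of $\alpha$ and $\beta$. There are at most $9^s$ groups for each $s$. As in the case $d<\infty$, \eqref{eq:product} shows that each group is the matrix of a multiplier followed by an isometry. So the matrix defines an operator $\Delta$ on $Y$ with
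\begin{equation}\label{eq:Delta}
\|\Delta\|\le\eta+\eta\sum_{s\ge1}9^s\sum_{j\ge s}10^{-j}=11\eta,\qquad
\langle Uy-\lambda y-\Delta y,b_\beta\rangle=0
\end{equation}
for all $y\in Y$ and $\beta\ne0$.

\subsubsection*{A faithful system inside $Y$}
Relabel the splittings with $j\ge2$ as $(b^+_{k,l},b^-_{k,l})$, where $k\ge1$ and $l\ge0$. If $I\in\dint_n$ is reached from $[0,1)$ by taking halves with signs $s_1,\dots,s_n$, put
\[
b^k_I=(b^+_{k,0}+b^-_{k,0})\prod_{l=1}^nb^{s_l}_{k,l}.
\]
Put also $b^k_*=1$, and $b_R=b_1^+\prod_kb^k_{I_k}$ for $R=(I_k)$. Each $b_R$ is a finite sum of functions $b_\alpha$, $\alpha\ne0$, with disjoint supports, and different $R$ use different words.

Define $\theta$ on $\supp b_1^+$ by letting the $l$-th binary digit of $\theta(\omega)_k$, $l\ge1$, be $0$ on $\supp b^+_{k,l}$ and $1$ on $\supp b^-_{k,l}$. Then $\supp b_R=\theta^{-1}(R)$. On a rectangle occurring in $b_R$, the digits prescribed by $R$ are fixed. The other digits are independent and fair, because they depend on disjoint blocks of variables which the rectangle does not restrict. Hence $(b_R)$ is faithful. Its operator $A$ takes values in $Y$, and \eqref{eq:Delta} gives $BUA-\lambda\Id=B\Delta A$. With $\eta=\eps/11$ this proves Theorem~\ref{thm:scalar} for $d=\infty$.\qed

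\section{Factorization in multi--parameter BMO}\label{s:bmo}

We now prove Theorem~\ref{thm:main}, whose central assertion we recall.

\begin{thm*}[\textbf{Main Theorem~\ref{thm:main}(i)}]
For every operator $T$ on $\BMO(\delta^d)$, $1\le d\le\infty$, there are a scalar $\lambda$ and contractions $E,P$ with $PE=\Id$ and $PTE=\lambda\Id$.
\end{thm*}

It is pointed out in \cite{LM} that operators on $\BMO$ need not be adjoints, so Theorem~\ref{thm:scalar} does not apply to them directly. The next proposition removes this obstacle. It uses almost disjoint sets as in Whitley's proof \cite{whitley} that $c_0$ is not complemented in $\ell^\infty$. Lechner \cite{lechner-SL} avoided localization in the non--separable space $SL^\infty$ by a related argument.

\begin{pro}\label{pro:weak}
For every operator $T$ on $\BMO$ there is a faithful system for which $TE$, and hence $PTE$, is weak$^*$ continuous.
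\end{pro}

\begin{proof}
Since $\VMO^*=H^1$, for each $R$ we can write
\[
\langle h_R,Tg\rangle=\langle f_R,g\rangle+\psi_R(g),\qquad g\in\BMO,
\]
where $f_R\in H^1$ and $\psi_R\in\BMO^*$ vanishes on $\VMO$.

Fix an uncountable family of infinite sets $a\subset\mathbb N$ with pairwise finite intersections. For each $a$ take a tensor product of systems \eqref{eq:GG} with root $[0,1)$, where the $k$-th factor uses only levels from $a\cap[k,\infty)$. Let $E_a$ be its embedding of $\BMO$. If $a\cap a'\subset[0,m]$, a Haar function used by both systems involves only coordinates and levels up to $m$. So any two of the systems share only finitely many Haar functions.

Suppose that for every $a$ there is $R$ with $\psi_R\circ E_a\ne0$. As $\drec$ is countable, there are $R$ and $c>0$ such that, for infinitely many $a$, the range of $E_a$ contains $g_a$ with $\|g_a\|\le1$ and $\psi_R(g_a)\ge c$. Take $n$ of these functions. By deleting finitely many terms from each, we make their Haar supports disjoint. This neither increases their norms nor changes the values of $\psi_R$. Now \eqref{eq:2-estimates} gives $cn\le\|\psi_R\|\sqrt n$, which is false for large $n$.

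So there is $a$ with $\psi_R\circ E_a=0$ for all $R$. Then $(TE_a)^*h_R\in H^1$ for all $R$. By density $(TE_a)^*$ maps $H^1$ into $H^1$, that is, $TE_a$ is weak$^*$ continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). Proposition~\ref{pro:weak} gives $E_0,P_0$ with $P_0TE_0=U^*$ for an operator $U$ on $H^1$. Let $(A,B)$ and $\lambda$ be given by Theorem~\ref{thm:scalar}, and put $E=E_0B^*$ and $P=A^*P_0$. Then $PE=\Id$ and $PTE=(BUA)^*$, which proves (ii) for the dual norm. For $d<\infty$, Lemma~\ref{lem:faithful} shows that $E$ and $P$ are also contractions for the equivalent norm $\|\cdot\|_C$. Since $\eps$ is arbitrary, (ii) holds for this norm too.

We turn to (i). Fix either norm and let $\mathbb B$ be the closed unit ball. It is weak$^*$ compact and invariant under coordinate projections. We take faithful systems on the slabs $\{2^{-i-1}\le\omega_1<2^{-i}\}$, $i\ge0$. By Lemma~\ref{lem:faithful} they give weak$^*$ continuous contractions $\iota_i,p_i$ such that, for finite sums,
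\begin{equation}\label{eq:linfty}
p_i\iota_k=\delta_{ik}\Id,\qquad\Big\|\sum_i\iota_ig_i\Big\|\le\max_i\|g_i\| .
\end{equation}

\smallskip\noindent\textbf{Step 1: nested compressions.}
Let $E_1,P_1$ be given by (ii) with $\eps=1$. Given $E_j,P_j$, apply (ii) with $\eps=1/(j+1)$ to $p_0P_jTE_j\iota_0$. With the resulting operators $E',P'$, put $E_{j+1}=E_j\iota_0E'$ and $P_{j+1}=P'p_0P_j$. We obtain weak$^*$ continuous contractions and a bounded sequence of scalars $\lambda_j$ with
\begin{equation}\label{eq:nested}
P_jE_j=\Id,\qquad\|P_jTE_j-\lambda_j\Id\|\le1/j,\qquad E_{j+1}(\mathbb B)\subset E_j\iota_0(\mathbb B).
\end{equation}

\smallskip\noindent\textbf{Step 2: finite rank pieces.}
Enumerate $\drec$, and let $\Pi_j$ be the coordinate projection onto the first $j$ Haar functions. Then $\Pi_jg\to g$ weak$^*$ for every $g$. We inductively define finite rank contractions
\[
u_j=E_j\sum_{i=1}^Ls_i\iota_i\Pi_j,\qquad v_j=\Pi_j\sum_{i=1}^Lc_ip_iP_j .
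\]
Here $L$, $c_i$ and $s_i$ depend on $j$, and $\sum|c_i|=1$, $|s_i|=1$, $s_ic_i=|c_i|$. We require
\begin{equation}\label{eq:annihilate}
v_ju_k=v_jTu_k=0,\qquad k<j .
\end{equation}
Since $\Pi_j$ and the $u_k$ have finite rank, \eqref{eq:annihilate} is a finite system of homogeneous linear equations for $(c_i)$, and the number of equations does not depend on $L$. So it has a normalized solution when $L$ is large.

\smallskip\noindent\textbf{Step 3: the limit.}
Let $g\in\mathbb B$. By \eqref{eq:linfty}, \eqref{eq:nested} and downward induction on $j$, we have $\sum_{k=j}^nu_kg\in E_j(\mathbb B)$ for all $j\le n$. Therefore
\[
Eg=\text{weak$^*$-}\lim_{n\to\cU}\sum_{k=1}^nu_kg,\qquad Pg=\text{weak$^*$-}\lim_{j\to\cU}v_jg
\]
define linear contractions. The sums $\sum_{k=j+1}^nu_kg$ lie in the weak$^*$ compact set $E_j\iota_0(\mathbb B)$. So for each $j$ there is $w_j\in\mathbb B$ with
\[
Eg=\sum_{k<j}u_kg+E_jz_j,\qquad z_j=\iota_0w_j+\sum_{i=1}^Ls_i\iota_i\Pi_jg\in\mathbb B .
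\]
Observe that $\sum_{i=1}^Lc_ip_iz_j=\Pi_jg$. Thus \eqref{eq:nested} and \eqref{eq:annihilate} give
\[
v_jEg=\Pi_jg,\qquad\|v_jTEg-\lambda_j\Pi_jg\|\le1/j .
\]
In the limit we obtain $PE=\Id$ and $PTE=\lambda\Id$, where $\lambda=\lim_{j\to\cU}\lambda_j$.

It follows that $P(\Id-T)E=(1-\lambda)\Id$. One of $|\lambda|$ and $|1-\lambda|$ is at least $\frac12$, so the identity factors through $T$ or $\Id-T$ with constant $2$. For $T=\frac12\Id$ no smaller constant is possible.
\end{proof}

\begin{rem}\label{rem:eps}
Exactness and weak$^*$ continuity cannot be combined. We use the dual norm. Let $U$ be a compact multiplier on $H^1$ with entries $m_Q>0$, and let $T=U^*$. Suppose that $BA=\Id$ and $BUA=\lambda\Id$ for contractions $A,B$ on $H^1$. Compactness forces $\lambda=0$. Fix $R$, and let $f_Q$ and $g_Q$ be the Haar coefficients of $f=Ae_R$ and $g=B^*h_R$. Then $\sum f_Qg_Q|Q|=1$, while $\sum|f_Qg_Q||Q|\le\|f\|\|g\|\le1$ by unconditionality. So all $f_Qg_Q\ge0$, and $\lambda=\sum m_Qf_Qg_Q|Q|>0$, a contradiction.
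\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:primary}]
Let $T$ act on $H^1$, and apply Theorem~\ref{thm:scalar} with error $\eta<\frac12$. For $H=T$ or $H=\Id-T$, the operator $BHA$ has an inverse of norm at most $(\frac12-\eta)^{-1}$. This gives the constant $2+\eps$. If $T$ acts on $\VMO$, apply Theorem~\ref{thm:scalar} to $U=T^*$. The operators $E=B^*$ and $P=A^*$ restrict to $\VMO$, and there $PTE$ has adjoint $BUA$. We conclude in the same way.

Let $X$ be one of the three spaces. If $T$ is a projection on $X$, the factorization shows that $T(X)$ or $(\Id-T)(X)$ contains a complemented copy of $X$. By \eqref{eq:sum}, applied to the systems on the slabs above, $H^1$ contains a complemented copy of $\ell^1(H^1)$, and $\VMO$ contains one of $c_0(\VMO)$. Hence $H^1$ and $\VMO$ are isomorphic to these sums, and by duality $\BMO$ is isomorphic to $\ell^\infty(\BMO)$. For such spaces, Pe{\l}czy\'nski's decomposition method \cite{pelczynski} shows that a complemented subspace of $X$ which contains a complemented copy of $X$ is isomorphic to $X$.
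\end{proof}

\end{document}
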